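\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rmax}{\Vert R\Vert_\infty}

\title{Pipeline Interventions via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{pipeline intervention} problem, a designer spends a budget on changing the transition probabilities of a layered Markov chain, in order to raise the rewards of the people who pass through it. Arunachaleswaran, Kannan, Roth and Ziani proved that on networks of constant width there is an additive FPTAS for each of three objectives: social welfare, ex-post maximin value, and ex-ante maximin value. We give a short proof of this result. A single shortest path computation on a grid of expected-reward vectors produces a list of feasible interventions that approximately dominates every feasible intervention, and a near-optimal solution for each objective can be chosen from this list. The analysis is one lemma. It needs no discretization of the budget, no nets of probability distributions, and no regret bound. The running time is at least as good as in the original theorems, and the argument covers general convex costs.
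\end{abstract}

\section{Introduction}

A person's prospects are shaped in stages, from neighborhood to school to college to employment. The worth of an improvement at one stage depends on who arrives there and on what happens to them afterwards, so a planner with limited funds has to consider all of the stages together. \citet{AKRZ} formalized this as the pipeline intervention problem. People move at random through $k$ layers of $w$ nodes each, and collect a reward, given by a vector $R$, in the last layer. The planner may alter the transition probabilities at a total cost of at most $B$. The goal is to maximize either the average reward (\emph{social welfare}) or the expected reward of the worst starting node. The second goal has an \emph{ex-post} version, in which the intervention is deterministic, and an \emph{ex-ante} version, in which it may be drawn at random.

The main result of \citet{AKRZ} is that all three problems have an additive fully polynomial-time approximation scheme (FPTAS) when $w$ is constant. Their Theorems~1 and~2 (we use the numbering of the arXiv version) achieve additive error $3(k-1)\eps\Rmax$ for social welfare and for the ex-post maximin value, in respective times
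\begin{equation}\label{eq:old}
O\Big(k\,\frac{B}{\eps}\Big(\frac1\eps\Big)^{w^2}\mathrm{poly}(w)\Big)
\qquad\text{and}\qquad
O\Big(k\,\frac{B}{\eps}\Big(\frac1\eps\Big)^{w^4}\mathrm{poly}(w)\Big).
\end{equation}
Here $B/\eps$ counts budget levels and is understood to be at least $1$, and $\mathrm{poly}(w)$ is the time for one small linear program. Their proof first shows that rounding the budget of each layer loses little, by perturbing an optimal solution. It then analyzes a dynamic program over a net of distributions on each layer, and a second one, for the maximin value, over $w$-tuples of distributions. Finally, their Lemma~2 obtains the ex-ante scheme by playing the welfare algorithm against multiplicative weights, following \citet{FS96}.

Two changes make these steps unnecessary. First, we record for each node the reward that a person can expect \emph{from that node onwards}, in place of the probability of reaching it. These $w$ numbers do not depend on where the person started, so one vector serves all populations and all objectives. Second, we \emph{minimize the cost} of guaranteeing such a vector, in place of maximizing reward under a given budget. Costs then add up exactly along a path and are never rounded.

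\subsection{Overview of Our Results}
\begin{enumerate}
\item We give one algorithm that achieves additive error $(k-1)\eps\Rmax$ for all three objectives. It runs in time $O(k(1/\eps)^{2w}\mathrm{poly}(w))$, plus one linear program for the ex-ante objective (Theorem~\ref{thm:main}). This implies the guarantees~\eqref{eq:old} and the three approximation schemes (Corollary~\ref{cor:main}). The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}, and the only outside result it uses is that linear programs can be solved in polynomial time \citep{Kha79}.
\item The same proof covers the convex costs of \citet[Appendix~B]{AKRZ}, without their assumption that costs grow at least linearly (Appendix~\ref{app:cost}).
\item With a geometric grid, the proof also gives a \emph{multiplicative} FPTAS for all three objectives (Appendix~\ref{app:mult}). This addition is not needed for the main theorem.
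\end{enumerate}
The exponents in~\eqref{eq:old} are generous: the original algorithms enumerate only $(1/\eps)^{2w}$ and $(1/\eps)^{2w^2}$ pairs of net points. Our real savings in time are thus the budget factor and, for the ex-post objective, the drop from $2w^2$ to $2w$. We do not revisit the price of fairness or the hardness results of \citet{AKRZ}.

\subsection{Related Work}
The model and the result that we reprove are due to \citet{AKRZ}, and we know of no proof other than theirs. Our algorithm is different, but it keeps their idea of working backwards and optimizing one transition matrix at a time by linear programming.

The devices that we add are known ones. Tabulating the least cost of each rounded value goes back to the knapsack scheme of \citet{IK75}; see \citet{Has92} for constrained shortest paths. A short list that nearly dominates all feasible solutions is an approximate Pareto set, as studied by \citet{PY00}. Recursions over sets of continuation payoffs appear in \citet{APS90}, and a recent grid-based example is \citet{GM26}.

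Closest in technique are the approximation schemes of \citet{Kho22} and \citet{McM24} for deterministic policies in constrained Markov decision processes. Both minimize cost subject to a demanded value, require the expected demand at the next step to cover the present one, and round demands down at each step. McMahan uses both arithmetic and geometric grids. Our Program~\eqref{eq:arc} and Lemma~\ref{lem:main} are vector analogues of these steps. Those papers concern finitely many actions, one scalar objective, and costs incurred along a trajectory. In a pipeline there is a continuum of interventions, each is paid for once, and all populations share it. Our contribution is to observe that demanding a whole vector of values per layer deals with all of this, and with the three objectives simultaneously.

\section{Model}

A pipeline has layers $L_1,\dots,L_k$, where $k\ge2$, and each layer is a copy of $[w]$. Movement from $L_t$ to $L_{t+1}$ is described by a left stochastic $w\times w$ matrix $M_t$, whose entry $M_t(i,j)$ is the probability of going from $j\in L_t$ to $i\in L_{t+1}$. An instance specifies:
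\begin{enumerate}
\item initial matrices $M_1^0,\dots,M_{k-1}^0$, each with a set of \emph{malleable} entries;
\item a starting distribution $D_1$ on $L_1$ and rewards $R\ge0$ on $L_k$, both column vectors;
\item a budget $B\ge0$.
\end{enumerate}
Let $\cP_t$ be the polytope of left stochastic matrices that agree with $M_t^0$ outside the malleable entries. Replacing $M^0_t$ by $M\in\cP_t$ costs
\[
c_t(M)=\sum_{i,j}\big|M(i,j)-M_t^0(i,j)\big|.
\]
An \emph{intervention} is a tuple $\bM=(M_1,\dots,M_{k-1})$ with $M_t\in\cP_t$. It is \emph{feasible} if $\sum_t c_t(M_t)\le B$, and $\cF$ denotes the set of feasible interventions, which contains the tuple of initial matrices. The \emph{value vector} of $\bM$ is the row vector
\[
v(\bM)=R^\top M_{k-1}\cdots M_1 .
\]
Its $j$-th entry is the expected reward of a person who starts at $j\in L_1$.

\subsection{Optimization Problems of Interest}
The social welfare, ex-post maximin and ex-ante maximin problems are, in this order,
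\begin{align}
OPT_{SW}&=\sup_{\bM\in\cF}\ v(\bM)D_1, \label{eq:sw}\\
OPT_{MM}&=\sup_{\bM\in\cF}\ \min_{j\in[w]} v(\bM)_j, \label{eq:mm}\\
OPT_{RMM}&=\sup_{\mu}\ \min_{j\in[w]} \E_{\bM\sim\mu}\big[v(\bM)_j\big]. \label{eq:rmm}
\end{align}
In~\eqref{eq:rmm}, $\mu$ ranges over probability distributions on $\cF$, so every realization must respect the budget.

\section{Algorithmic Preliminaries}\label{sec:prelim}

If $R=0$ there is nothing to optimize, so we rescale the rewards to make $\Rmax=1$. Inequalities between vectors or matrices are entrywise, and $\one$ is the all-ones row vector.

\paragraph{Averaging.} If $M$ is left stochastic and $y$ is a row vector, then each entry of $yM$ is a weighted average of the entries of $y$. Hence $y\mapsto yM$ maps $[0,1]^w$ to itself, and for every real $a$,
\begin{equation}\label{eq:mono}
y\ge z-a\one\quad\Longrightarrow\quad yM\ge zM-a\one .
\end{equation}

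\paragraph{Rounding.} Let $\eps=1/N$ for a positive integer $N$, and let $\cG=\{0,\eps,2\eps,\dots,1-\eps\}^w$, a grid of $(1/\eps)^w$ row vectors. For $z\in[0,1]^w$, let $\lfloor z\rfloor$ be the result of rounding each entry down to the grid. Then
\begin{equation}\label{eq:round}
z-\eps\one\le\lfloor z\rfloor\le z .
\end{equation}

\section{Social Welfare and Maximin Value Maximization}\label{sec:main}

\subsection{A Shortest Path Algorithm for All Three Objectives}

Suppose that the nodes of $L_{t+1}$ have been guaranteed expected rewards $y$, and that we wish to guarantee rewards $x$ to the nodes of $L_t$. The cheapest way to do so is given by
\begin{equation}\label{eq:arc}
\min\big\{\,c_t(M)\ :\ M\in\cP_t,\ \ yM\ge x\,\big\}.
\end{equation}
This is a linear program with $O(w^2)$ variables and constraints: introduce variables $a_{ij}\ge\pm(M(i,j)-M_t^0(i,j))$ and minimize their sum. Let $f(w)\ge w^2$ bound the time needed to solve it. As in \citet{AKRZ}, this notation suppresses a polynomial dependence on the bit length of the data. Algorithm~\ref{alg:main} chains these programs together.

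\begin{algorithm}[ht]
\KwIn{A pipeline instance with $\Rmax=1$, and $\eps=1/N$.}
\KwOut{A set $X\subseteq\cG$, and an intervention $\bM^x$ for each $x\in X$.}
Create a graph with levels $\cG_k=\{R^\top\}$ and $\cG_{k-1},\dots,\cG_1$, the latter being disjoint copies of $\cG$\;
\For{$t\in[k-1]$, $y\in\cG_{t+1}$ and $x\in\cG_t$}{
If Program~\eqref{eq:arc} is feasible, add an arc $y\to x$, whose \emph{length} is the optimal value and whose \emph{label} is an optimal matrix\;
}
Compute shortest paths from $R^\top$, and let $X$ be the set of $x\in\cG_1$ at distance at most $B$\;
For $x\in X$, let $\bM^x$ consist of the labels on the shortest path to $x$, with $M^x_t$ the label of the arc entering $\cG_t$ (these are stored implicitly in the shortest path tree)\;
\caption{Shortest Paths over Guaranteed Rewards.}\label{alg:main}
\end{algorithm}

The objective matters only in the final choice from this list.
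\begin{itemize}
\item For social welfare, return $\bM^x$ for an $x\in X$ that maximizes $xD_1$.
\item For the ex-post maximin value, return $\bM^x$ for an $x\in X$ that maximizes $\min_j x_j$.
\item For the ex-ante maximin value, return $\bM^x$ with probability $p_x$, where $p$ solves the linear program
\begin{equation}\label{eq:mix}
\max\Big\{\,s\ :\ \sum_{x\in X}p_x\,x\ge s\one,\ \ \sum_{x\in X}p_x=1,\ \ p\ge0\,\Big\}.
\end{equation}
\end{itemize}

\subsection{Running Time and Approximation Guarantees}

\begin{theorem}\label{thm:main}
For each of Programs~\eqref{eq:sw}, \eqref{eq:mm} and~\eqref{eq:rmm}, the solution chosen above is feasible, and its value is within $(k-1)\eps\Rmax$ of the optimum. The running time is $O\big(k(1/\eps)^{2w}f(w)\big)$, plus, in the ex-ante case, the time to solve Program~\eqref{eq:mix}, which has at most $(1/\eps)^w+1$ variables and $w+1$ constraints besides nonnegativity.
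\end{theorem}

The guarantees of \citet{AKRZ} follow by choosing $N$.

\begin{corollary}\label{cor:main}
For every $\eps>0$, Programs~\eqref{eq:sw} and~\eqref{eq:mm} can be solved with additive error $3(k-1)\eps\Rmax$ within the time bounds~\eqref{eq:old}. For constant $w$, each of the three programs can be solved with additive error $\eps\Rmax$ in time polynomial in the input length and $1/\eps$.
\end{corollary}

\begin{proof}
For the first statement, the initial matrices suffice if $w=1$ or $\eps\ge1/3$. Otherwise take $N=\lceil 1/(3\eps)\rceil\le1/\eps$ and note that $2w\le w^2$. For the second, take $N=\lceil(k-1)/\eps\rceil$.
\end{proof}

Theorem~\ref{thm:main} rests on the following lemma.

\begin{lemma}\label{lem:main}
The output of Algorithm~\ref{alg:main} has two properties.
\begin{enumerate}
\item[(a)] For every $x\in X$, the intervention $\bM^x$ is feasible and $v(\bM^x)\ge x$.
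\item[(b)] For every $\bM\in\cF$, some $x\in X$ satisfies $x\ge v(\bM)-(k-1)\eps\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R^\top=x^k\to\dots\to x^1=x$ be the shortest path to $x$. The cost of $\bM^x$ is the length of this path, which is at most $B$. Each arc satisfies $x^t\le x^{t+1}M^x_t$, so~\eqref{eq:mono} with $a=0$ gives
\[
x^1\le x^2M^x_1\le x^3M^x_2M^x_1\le\dots\le R^\top M^x_{k-1}\cdots M^x_1=v(\bM^x).
\]

(b) Set $x^k=R^\top$, and $x^t=\lfloor x^{t+1}M_t\rfloor$ for $t=k-1,\dots,1$. Since $x^{t+1}M_t\ge x^t$, the matrix $M_t$ is feasible for Program~\eqref{eq:arc}, so the arc $x^{t+1}\to x^t$ exists and has length at most $c_t(M_t)$. These lengths sum to at most $B$, and therefore $x^1\in X$. Moreover $x^t\ge x^{t+1}M_t-\eps\one$ by~\eqref{eq:round}, so repeated use of~\eqref{eq:mono} gives
\[
x^1\ge x^2M_1-\eps\one\ge x^3M_2M_1-2\eps\one\ge\dots\ge v(\bM)-(k-1)\eps\one. \qedhere
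\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $X$ is nonempty by~(b), and the solutions returned are feasible by~(a). For $\bM\in\cF$, let $x(\bM)$ be the lexicographically first vector provided by~(b). Put $\Phi(z)=zD_1$ for social welfare and $\Phi(z)=\min_j z_j$ for the maximin objectives. In both cases $\Phi$ is nondecreasing and $\Phi(z-a\one)=\Phi(z)-a$.

For Programs~\eqref{eq:sw} and~\eqref{eq:mm}, let $x^*$ be the chosen maximizer of $\Phi$ on $X$. For every $\bM\in\cF$,
\[
\Phi\big(v(\bM^{x^*})\big)\ \ge\ \Phi(x^*)\ \ge\ \Phi\big(x(\bM)\big)\ \ge\ \Phi\big(v(\bM)\big)-(k-1)\eps .
\]
For Program~\eqref{eq:rmm}, let $\mu$ be any distribution on $\cF$. When $\bM\sim\mu$, the law of $x(\bM)$ is a distribution on $X$, and so competes with $p$ in Program~\eqref{eq:mix}. Thus
\[
\Phi\Big(\sum_x p_x\,v(\bM^x)\Big)\ \ge\ \Phi\Big(\sum_x p_x\,x\Big)\ \ge\ \Phi\big(\E_\mu[x(\bM)]\big)\ \ge\ \Phi\big(\E_\mu[v(\bM)]\big)-(k-1)\eps .
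\]

As for the running time, we solve Program~\eqref{eq:arc} at most $(k-1)(1/\eps)^{2w}$ times. The graph is acyclic, so shortest paths take time linear in its size. Scanning $X$ takes time $O(w(1/\eps)^w)$, and reading off an intervention takes time $O(kw^2)$. The data of every linear program are input numbers and grid points, and every distance is a sum of at most $k-1$ optimal values, so all numbers have polynomial bit length.
\end{proof}

\begin{remark}
If some layers have fewer than $w$ nodes, the same proof applies with rectangular matrices and with $\cG_t$ a grid of dimension $|L_t|$.
\end{remark}

\appendix

\section{General Convex Costs}\label{app:cost}

Let each $c_t$ now be any nonnegative convex function with $c_t(M_t^0)=0$. Program~\eqref{eq:arc} then minimizes a convex function over a polytope. The form of the cost played no part in Lemma~\ref{lem:main} or in the error bounds. So if one-layer convex programs are solved exactly in time $f(w)$, which is the convention of \citet[Appendix~B]{AKRZ}, then Theorem~\ref{thm:main} holds as stated. Their assumption of linear growth served to control the rounding of budgets, and is no longer needed.

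Approximate solutions of the convex programs are also enough.

\begin{claim}
Let $B>0$. Suppose that each arc is labeled with a feasible point of Program~\eqref{eq:arc} whose cost is within $\eps B/k$ of optimal, and is given that cost as its length. Then Theorem~\ref{thm:main} holds with error $2(k-1)\eps\Rmax$, and the budget is still respected exactly.
\end{claim}

\begin{proof}
Part~(a) of Lemma~\ref{lem:main} is unaffected. For~(b), given $\bM\in\cF$, put $M_t'=(1-\eps)M_t+\eps M_t^0\in\cP_t$. By convexity $\bM'$ costs at most $(1-\eps)B$, and
\[
v(\bM')\ge(1-\eps)^{k-1}v(\bM)\ge v(\bM)-(k-1)\eps\one .
\]
The path built from $\bM'$ in the proof of~(b) has length at most $(1-\eps)B+(k-1)\eps B/k\le B$. Its endpoint therefore lies in $X$, and is at least $v(\bM)-2(k-1)\eps\one$. The rest of the proof is unchanged.
\end{proof}

\section{A Multiplicative Guarantee}\label{app:mult}

We return to linear costs. \citet[Remark~4]{AKRZ} derive a multiplicative guarantee for welfare by scaling $\eps$ with a lower bound $\lambda$ on the optimum, which takes time polynomial in $1/\lambda$. A geometric grid reduces this to a polynomial in $\log(1/\lambda)$.

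\begin{claim}
For constant $w$ and rational $\delta\in(0,1)$, each of Programs~\eqref{eq:sw}, \eqref{eq:mm} and~\eqref{eq:rmm} can be solved to within a factor $1-\delta$ in time polynomial in the input length and $1/\delta$.
\end{claim}

\begin{proof}
We may assume $B>0$. Write $OPT$ for the optimum of the chosen program. We first find a lower bound on it. Obtain $U_t\in\cP_t$ from $M_t^0$ by spreading the malleable mass of each column evenly over the malleable entries of that column. Every $M\in\cP_t$ satisfies $M\le wU_t$. Let $\theta=\min\{1,B/(2wk)\}$ and $\overline M_t=(1-\theta)M_t^0+\theta U_t$. Then $c_t(\overline M_t)\le2w\theta$, so $\overline\bM$ is feasible. Also $\overline M_t\ge(\theta/w)M$ for all $M\in\cP_t$, so $v(\overline\bM)\ge(\theta/w)^{k-1}v(\bM)$ for all $\bM\in\cF$. Let $\lambda=\Phi(v(\overline\bM))$. If $\lambda=0$, then $OPT=0$ and we are done. Otherwise $0<\lambda\le OPT$, and $\lambda$ is a rational number of polynomial bit length.

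Let $\eps=\delta/(2k)$, and let $m$ be the least integer with $(1-\eps)^m\le\eps\lambda$. Then $m=O(\eps^{-1}\log(1/(\eps\lambda)))$ is polynomially bounded. Run Algorithm~\ref{alg:main} with the grid
\[
\cG=\big\{0,\ (1-\eps)^m,\ \dots,\ 1-\eps,\ 1\big\}^w .
\]
Rounding down now satisfies $(1-\eps)z-\eps\lambda\one\le\lfloor z\rfloor\le z$, so the chain of inequalities in Lemma~\ref{lem:main}(b) gives $x^1\ge(1-\eps)^{k-1}v(\bM)-(k-1)\eps\lambda\one$. Since $\Phi$ is positively homogeneous, the proof of Theorem~\ref{thm:main} yields a value of at least
\[
(1-\eps)^{k-1}OPT-(k-1)\eps\lambda\ \ge\ (1-2k\eps)\,OPT\ =\ (1-\delta)\,OPT. \qedhere
\]
\end{proof}

\end{document}
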